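\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Hs}{\mathscr{H}_{2L+2}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Stable type II blowup in dimension 7]{A short proof of stable type II blowup for the 7 dimensional 1-corotational harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 1-corotational harmonic map heat flow from $\R^7$ to $\mathbb S^7$. A theorem of Ghoul states that an open set of data leads to concentration of the harmonic map $Q$ at the scale $C\sqrt{T-t}/|\log(T-t)|$. We give a short self-contained proof, with an explicit open set and an explicit universal constant $C$. The main point is that $r^2\p_tu$ solves a heat equation on $\R^3$ with an absorbing potential, and that its size controls the distance from $u$ to the rescalings of $Q$. No approximate solution has to be constructed.
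\end{abstract}

\maketitle

\section{Introduction.}

The harmonic map heat flow from $\R^d$ to $\mathbb S^d$ is the system $\p_t\Phi=\Delta\Phi+|\nabla\Phi|^2\Phi$. It preserves the class of 1-corotational maps $\Phi=(\cos u,\frac{x}{|x|}\sin u)$, where $u$ depends on $r=|x|$ and $t$. For $d=7$ the angle $u$ solves
\begin{equation}\label{eq:u}
\p_tu=\p_r^2u+\frac6r\p_ru-\frac{3}{r^2}\sin 2u,\qquad u(0,t)=0,\qquad u(\cdot,0)=u_0 .
\end{equation}
This equation is invariant under $u\mapsto u(r/\lambda,t/\lambda^2)$. A singularity at time $T$ is of type I if $\sqrt{T-t}\,\|\p_ru(t)\|_{L^\infty}$ stays bounded, and of type II otherwise.

The stable singularities depend on the dimension. For $d=2$, Rapha\"el and Schweyer \cite{RS} obtained a stable type II regime. For $3\le d\le6$ there are self-similar solutions \cite{Fan}, and a stable one is known in each of these dimensions \cite{BDS,AKS}. For $d\ge7$, Bizo\'n and Wasserman \cite{BW} ruled out self-similar blowup. Type II solutions with power rates were then built by Biernat and Seki \cite{BS1} and by Ghoul, Ibrahim and Nguyen \cite{GIN}. They concentrate the stationary solution $Q$, which for $d=7$ is defined by
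\begin{equation}\label{eq:Q}
Q''+\frac6yQ'-\frac3{y^2}\sin2Q=0,\qquad Q(0)=0,\quad Q'(0)=1,
\end{equation}
and satisfies (see Lemma \ref{lem:Q})
\begin{equation}\label{eq:Qinf}
Q(y)=\frac\pi2-\frac{a_0}{y^2}+\frac{a_1}{y^3}+O(y^{-6})\quad\text{as }y\to\infty,\qquad a_0,a_1>0 .
\end{equation}

For $d=7$ the linearization at the equator $u=\pi/2$ has a neutral mode in self-similar variables. From this, Biernat \cite{B} formally derived the scale $\sqrt{T-t}/|\log(T-t)|$, with a constant independent of the data. The existence of an open set of data with this behavior is the main theorem of Ghoul \cite{G}. His argument uses an approximate solution with a large number of parameters, modulation equations for these parameters, coercivity of the powers of the linearized operator, and a bootstrap on a hierarchy of Sobolev energies. Biernat and Seki \cite{BS2} constructed solutions driven by a neutral mode through the matching method of Herrero and Vel\'azquez \cite{HV}.

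Our purpose is to prove the theorem of \cite{G} without either construction. To state it, put $\Lambda=y\p_y$ and
\[
V=\frac{\Lambda^2Q}{\Lambda Q},\qquad \As=-\p_y+\frac Vy,\qquad \Ls=-\p_y^2-\frac6y\p_y+\frac{6\cos2Q}{y^2}.
\]
The norm used in \cite{G} is given by
\begin{multline}\label{eq:norm}
\|f\|_{\Hs}^2=\int_0^\infty\bigg(|\Ls^{L+1}f|^2+\frac{|\As\Ls^Lf|^2}{y^2}\\
+\sum_{i=0}^{L}\frac{|\Ls^if|^2}{y^4(1+y^{4(L-i)})}+\sum_{i=0}^{L-1}\frac{|\As\Ls^if|^2}{y^6(1+y^{4(L-i-1)})}\bigg)y^6dy .
\end{multline}
The space $\Hs$ consists of the $f$ of finite norm that are regular at the origin, in the sense that $f/y$ is a radial function in $H^{2L+2}_{\rm loc}(\R^9)$. We fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

\begin{theorem}[Stable type II blowup]\label{thm}
Let $L\ge3$ be an integer. For every small enough $\e>0$ there is $\eta>0$ with the following property. Let $u_0=Q+q_0$ be bounded, with
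\[
q_0\in\Hs,\qquad \|q_0-\e\chi\|_{\Hs}<\eta .
\]
Then the solution of \eqref{eq:u} blows up at a finite time $T$. For $t$ close to $T$,
\begin{equation}\label{eq:dec}
u(r,t)=Q\Big(\frac r{\lambda(t)}\Big)+q\Big(\frac r{\lambda(t)},t\Big),\qquad \lambda(t)=\frac{C_*\sqrt{T-t}}{|\log(T-t)|},\qquad C_*=\frac{8\sqrt\pi\,a_0}{3a_1},
\end{equation}
and
\begin{equation}\label{eq:conv}
\lim_{t\to T}\|q(t)\|_{\Hs}=0 .
\end{equation}
Moreover $\lambda(t)\,\p_ru(0,t)\to1$, so the blowup is of type II.
\end{theorem}

\begin{remark}[The data]
In \cite{G} the equation is posed for functions with values in $[0,\pi]$. We allow all bounded data, and $\eta$ does not depend on the bound. By Lemma \ref{lem:norm}, $\chi\in\Hs$, and for large $R$ the open set contains $(Q+\e\chi)(1-\chi(\cdot/R))$. This datum is smooth, compactly supported and $[0,\pi]$-valued.
\end{remark}

\begin{remark}[The rate]\label{rem:rate}
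The statement in \cite{G} allows a factor $1+O(|\log(T-t)|^{-1})$ in $\lambda$. In \eqref{eq:dec} this factor is equal to $1$. Note that \eqref{eq:conv} determines $\lambda$ only up to a factor $1+o(1)$, because $\|Q(c\,\cdot)-Q\|_{\Hs}\to0$ as $c\to1$. If one normalizes the scale by $u(\sigma(t),t)=Q(1)$ instead, then $\sigma/\lambda-1$ has the exact order $\log|\log(T-t)|/|\log(T-t)|$. This is proved in Appendix \ref{app}, which is not needed for Theorem \ref{thm}.
\end{remark}

\noindent\textbf{Notation.} We write $\Lambda$ also for $r\p_r$. Unless stated otherwise, functions of $r$ are viewed as radial functions of $x\in\R^3$, and $\Delta$ is the Laplacian of $\R^3$. We set
\[
G_s(x)=(4\pi s)^{-3/2}e^{-|x|^2/4s},\qquad m(x)=e^{|x|^2/24},\qquad N(v)=6v-3\sin2v,\qquad v_*=\frac\pi2-Q .
\]
Thus $m^3G_1$ is integrable, $N'(v)=12\sin^2v\ge0$ and $|N(v)|\le4|v|^3$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\chi$, except where another dependence is announced.

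\medskip
\noindent\textbf{Strategy of the proof.} The argument is built on the function $h=r^2\p_tu$.

\smallskip
\noindent$(i)$ \emph{Passage to three dimensions.} The function $h$ solves $\p_th=\Delta h-Wh$ on $\R^3$ with $W\ge0$. So $h$ stays small up to the blowup time, by the maximum principle alone.

\smallskip
\noindent$(ii)$ \emph{The profile.} At a fixed time, \eqref{eq:u} is the stationary equation with forcing $h$. It splits into two first order equations, which show that $u=Q(r/\sigma)+O(h)$ in a weighted uniform norm. This single estimate covers the inner and the outer region.

\smallskip
\noindent$(iii)$ \emph{The neutral mode.} In self-similar variables, the constants are the top mode of the heat equation. So $h$ has no unstable direction. One Riccati inequality shows that $h$ stays close to its Gaussian mean $E$.

\smallskip
\noindent$(iv)$ \emph{The law.} Testing the equation against the heat kernel gives $a_0\sigma^2\approx E\,(T-t)$ and $dE/d\tau\approx-cE^{3/2}$, where $\tau=-\log(T-t)$. This yields the rate. The high Sobolev norm enters only at the end, through parabolic regularity.

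\smallskip
Several ideas come from earlier work. The mechanism in $(iv)$, in which the core acts on the neutral mode as a point mass, is that of \cite{B,BS2}. The conjugation by $r^2$ is visible in the eigenfunctions computed in \cite{B}. Applying the maximum principle to $\p_tu$ is classical, see \cite{FM}. Proving that a neutral mode dominates in a Gaussian space goes back to Filippas and Kohn \cite{FK}, and Gaussian estimates are used for type II blowup in \cite{CMR}. The splitting in $(ii)$ is a nonlinear form of the factorization $\Ls=\As^*\As$ used in \cite{RS,GIN,G}. None of the results of these papers is used below. We rely only on textbook facts about ODEs, Sobolev spaces and parabolic equations \cite{LSU,Tay}, and on the Gaussian Poincar\'e inequality.

\smallskip
Section \ref{sec:2} contains the facts about $Q$ and the reformulation of the flow. Section \ref{sec:3} proves blowup and the estimates on $h$. Section \ref{sec:4} derives the rate and completes the proof.

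\section{The profile and the three dimensional formulation.}\label{sec:2}

\subsection{Structure of the harmonic map.}
The function $\tilde u=u/r$ turns \eqref{eq:u} into the radial equation
\begin{equation}\label{eq:nine}
\p_t\tilde u=\Delta_{\R^9}\tilde u+|x|^{-3}N(|x|\tilde u),\qquad x\in\R^9 .
\end{equation}
The nonlinearity is smooth in $(x,\tilde u)$, and its $\tilde u$-derivative lies between $0$ and $12\min(\tilde u^2,|x|^{-2})$. In particular \eqref{eq:Q} has a unique global solution with $Q/y$ smooth on $\R^9$.

\begin{lemma}[Properties of $Q$]\label{lem:Q}
We have $Q'>0$ and $0<v_*\le a_0y^{-2}$, and \eqref{eq:Qinf} holds with
\begin{equation}\label{eq:a}
a_0=\int_0^\infty N(v_*)\,y\,dy,\qquad a_1=\int_0^\infty N(v_*)\,y^2dy .
\end{equation}
All the functions $\Lambda^jQ$ are bounded. Finally $V>-2$, $V(0)=1$ and $V(\infty)=-2$.
\end{lemma}

\begin{proof}
The functions $z_*=y^2v_*$ and $\Psi=y^2\Lambda Q=2z_*-\Lambda z_*$ solve
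\[
\Delta z_*=N(v_*),\qquad \Delta\Psi=12y^{-2}\cos^2(Q)\,\Psi .
\]
Both are positive for small $y>0$, and each right side has the sign of the unknown. Since $y^2\Delta f=(y^2f')'$, both functions have positive derivative on $(0,\infty)$. Hence $v_*>0$, $Q'>0$ and $V=\Lambda\Psi/\Psi-2>-2$.

In the variable $\log y$, equation \eqref{eq:Q} is the autonomous equation $(\Lambda+5)\Lambda Q=3\sin2Q$. It shows that all $\Lambda^jQ$ are bounded. As $Q$ is increasing and bounded, it also shows that $(Q,\Lambda Q)\to(\pi/2,0)$. This equilibrium has exponents $-2$ and $-3$, so $v_*=O(y^{-3/2})$ and the integrals \eqref{eq:a} converge. The formula
\[
z_*(y)=\int_0^yN(v_*(s))\Big(s-\frac{s^2}y\Big)ds
\]
gives first $z_*\le a_0$, and then \eqref{eq:Qinf} and $\Lambda z_*\to0$. Thus $\Psi\to2a_0$ and $\Lambda\Psi=3\Lambda z_*-y^2N(v_*)\to0$, which gives $V(\infty)=-2$. The value $V(0)=1$ follows from $Q'(0)=1$.
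\end{proof}

Define $P$ on $[0,\pi/2]$ by $P(Q(y))=\Lambda Q(y)$ and $P(\pi/2)=0$, and extend it to an odd $\pi$-periodic function. Since $P'(Q)=V$, we have $P\in C^1(\R)$ and
\begin{equation}\label{eq:P}
(P'(u)+5)P(u)=3\sin2u,\qquad P'\ge-2,\qquad P'(0)=1,\qquad P'(\pi/2)=-2 .
\end{equation}

\begin{lemma}[Almost stationary functions]\label{lem:rigid}
There is $\delta_*>0$ with the following property. Let $0\le\delta\le\delta_*$ and $0<\sigma\le\ell$. Let $U\in C^2([0,\infty))$ satisfy $U(0)=0$, $U(\sigma)=Q(1)$ and
\[
|\Lambda^2U+5\Lambda U-3\sin2U|\le\delta\,m(r/\ell)\quad\text{for all }r>0 .
\]
Then $|U(r)-Q(r/\sigma)|\lesssim\delta\,m(r/\ell)$ for all $r>0$.
\end{lemma}

\begin{proof}
By scaling we may take $\ell=1$. Put $g=\Lambda U-P(U)$. By \eqref{eq:P},
\[
\Lambda g+(5+P'(U))\,g=\Lambda^2U+5\Lambda U-3\sin2U .
\]
Since $g(0)=0$, $5+P'\ge3$ and $m$ is increasing, we get $|g|\le\delta m$. The difference $d=U-Q(\cdot/\sigma)$ satisfies
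\begin{equation}\label{eq:d}
\Lambda d=c\,d+g,\qquad d(\sigma)=0,
\end{equation}
where $c(r)$ is the mean value of $P'$ between $Q(r/\sigma)$ and $U(r)$.

Fix a closed interval $I_0$ centered at $0$ on which $P'\ge1/2$, and a closed interval $I_1$ centered at $\pi/2$ on which $P'\le-1$. Fix $K>1$ such that $Q(1/K)$ is interior to $I_0$ and $Q(K)$ is interior to $I_1$. Let $\gamma_*$ be a small constant and set $\delta_*=\gamma_*/m(1)$.

Consider $R\ge1$ with $\gamma:=\delta m(R)\le\gamma_*$. We work on $(0,R]$, where $|g|\le\gamma$. Gronwall's lemma gives $|d|\lesssim\gamma$ for $\sigma/K\le r\le K\sigma$. So $U(\sigma/K)\in I_0$, and $U(K\sigma)\in I_1$ if $K\sigma\le R$. For small $\gamma_*$ we have $|P|>\gamma$ at the four endpoints. The equation $\Lambda U=P(U)+g$ then keeps $U$ in $I_1$ as $r$ increases from $K\sigma$, and in $I_0$ as $r$ decreases from $\sigma/K$. Hence $c\le-1$ in the first range and $c\ge1/2$ in the second. In both cases \eqref{eq:d} is damped in the direction of integration, so $|d|\lesssim\gamma$ on $(0,R]$. Taking $R=\max(1,r)$ proves the claim wherever $\delta m(r)\le\gamma_*$.

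It remains to treat $r>r_*$, where $r_*\ge1$ is defined by $\delta m(r_*)=\gamma_*$. There $|\Lambda d|\le2\|P\|_\infty+\delta m\lesssim\delta m$, and we conclude from $\int_1^rm(s)\,ds/s\le12\,m(r)$.
\end{proof}

\subsection{The adapted norm.}
Put $k=2L+2$ and
\[
\mathcal I_Y(f)=\sum_{j=0}^k\int_Y^\infty|\Lambda^jf|^2y^{2-4L}dy .
\]
In this subsection constants may depend on $L$, and $B_R$ is the ball of radius $R$ in $\R^9$. By scaling,
\begin{equation}\label{eq:dyadic}
\mathcal I_Y(f)\asymp\sum_{i\ge0}(2^iY)^{3-4L}\|f(2^iY\,\cdot)\|^2_{H^k(1,2)} .
\end{equation}

\begin{lemma}[Comparison with usual norms]\label{lem:norm}
For $L\ge3$,
\begin{gather}
\|f/y\|_{H^k(B_1)}^2+\mathcal I_1(f)\lesssim\|f\|_{\Hs}^2\lesssim\|f/y\|_{C^k(B_1)}^2+\mathcal I_1(f),\label{eq:equiv}\\
\sum_{j=0}^3|\Lambda^jf(y)|\lesssim(1+y)^{2L}\|f\|_{\Hs}.\label{eq:sob}
\end{gather}
Moreover $f/y\in C^3(\R^9)$ for every $f\in\Hs$.
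\end{lemma}

\begin{proof}
Let $f_{2i}=\Ls^if$ and $f_{2i+1}=\As\Ls^if$. The part $y\ge1$ of \eqref{eq:norm} is comparable to $\sum_{j\le k}\int_1^\infty|y^jf_j|^2y^{2-4L}dy$. By Lemma \ref{lem:Q}, $y^jf_j=\pm\Lambda^jf+\sum_{i<j}c_{ij}\Lambda^if$ with bounded coefficients $c_{ij}$. This system is triangular, so that part is comparable to $\mathcal I_1(f)$.

Near the origin we use $\Ls f=y\,\tilde\Ls(f/y)$, where $\tilde\Ls=-\Delta_{\R^9}-12y^{-2}\sin^2Q$ has smooth coefficients. The norm controls $\tilde\Ls^i(f/y)$ in $L^2(B_2)$ for $i\le L+1$, so interior elliptic estimates give the lower bound in \eqref{eq:equiv}. On $(0,1]$ we have $|f_j|\lesssim\|f/y\|_{C^k(B_1)}$, and all weights in \eqref{eq:norm} are bounded once multiplied by $y^6$. This gives the upper bound. The remaining claims follow from \eqref{eq:dyadic} and Sobolev embedding, since $k\ge8>3+9/2$.
\end{proof}

\subsection{Reformulation of the flow.}
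Let $u_0=Q+q_0$ be bounded, with $q_0\in\Hs$ and $L\ge3$. By Lemma \ref{lem:norm}, $u_0/r$ is a bounded $C^3$ function on $\R^9$ whose derivatives grow at most polynomially. Standard theory for \eqref{eq:nine} gives a maximal solution on an interval $[0,T)$, the comparison principle, and the criterion
\begin{equation}\label{eq:crit}
T<\infty\quad\Longrightarrow\quad\lim_{t\to T}\|u(t)/r\|_{L^\infty}=\infty .
\end{equation}
By Schauder estimates, $u/r$ is $C^{2,1}$ up to $t=0$ and smooth for $t>0$. Its derivatives grow at most polynomially, locally uniformly in time. This justifies the maximum principles and the integrations by parts below. Comparison with constant multiples of $\pi$ shows that $u$ is bounded on $[0,\infty)\times[0,T)$.

Set
\[
v=\frac\pi2-u,\qquad z=r^2v,\qquad n=N(v),\qquad h=r^2\p_tu=-\p_tz,\qquad W=\frac{12\sin^2v}{r^2}.
\]
We have $r^2(\p_r^2+\frac6r\p_r)v=\Delta z-6v$. Hence \eqref{eq:u} gives
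\begin{gather}
\Lambda^2u+5\Lambda u-3\sin2u=h,\label{eq:ell}\\
\p_tz=\Delta z-n,\qquad z(0,t)=0,\label{eq:z}\\
\p_th=\Delta h-Wh .\label{eq:h}
\end{gather}
The last two equations hold classically on all of $\R^3$ for $t>0$, because $z=\frac\pi2r^2-r^3\tilde u$ and $h=r^3\p_t\tilde u$ are $C^2$ in $x$. Since $W\ge0$, the maximum principle yields
\begin{equation}\label{eq:max}
|h(t')|\le G_{t'-t}*|h(t)|,\qquad0\le t<t'<T .
\end{equation}
We shall test \eqref{eq:z} against the heat kernel. Put
\[
Z(t,s)=\int z(x,t)G_s(x)\,dx,\qquad S(t,s)=\int n(x,t)G_s(x)\,dx .
\]
Then \eqref{eq:z} and $\Delta z=n-h$ give
\begin{equation}\label{eq:Z}
(\p_t-\p_s)Z=-S,\qquad \p_sZ=\int(n-h)G_s\,dx,\qquad Z(t,0)=0 .
\end{equation}

\section{The trapped regime.}\label{sec:3}

\subsection{Choice of the initial data and blowup.}
Write $u_0=Q+\e\chi+p$. By \eqref{eq:sob} we can choose $\eta=\eta(\e,L)$ so that $\|p\|_{\Hs}<\eta$ implies
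\begin{equation}\label{eq:p}
|p|+|\Lambda p|+|\Lambda^2p|\le\e^2e^{\sqrt\e\,r}.
\end{equation}
This is the only smallness condition on $p$ that we use. From now on $\e$ is small. By \eqref{eq:ell},
\[
h(r,0)=\e(\Lambda^2\chi+5\Lambda\chi-6\chi\cos2Q)+O(\e^2e^{\sqrt\e\,r}).
\]
Since $\cos2Q=-1+O(v_*^2)$, we obtain
\begin{equation}\label{eq:h0}
|h(r,0)-6\e|\lesssim\e(1+r)^{-4}+\e^2e^{\sqrt\e\,r}.
\end{equation}

\begin{proposition}[Finite time blowup]\label{prop:blow}
We have $T\le a_0/\e$ and $|h|\lesssim\e\,m(r/\sqrt T)$ for $t<T$. For each $t<T$ there is a smallest radius $\sigma(t)$ such that $u(\sigma(t),t)=Q(1)$, and
\begin{equation}\label{eq:core}
|u(r,t)|\le Q(1)\quad\text{for }r\le\sigma(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell^2=a_0/\e$ and $t<\min(T,\ell^2)$. By \eqref{eq:max} and \eqref{eq:h0},
\[
|h(r,t)|\lesssim\e\,e^{\sqrt\e\,r}\lesssim\e\,m(r/\ell).
\]
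In particular $u(\ell,t)=u_0(\ell)+\ell^{-2}\int_0^th(\ell,t')\,dt'=\pi/2+O(\e)$. So $\sigma(t)$ exists and $\sigma(t)<\ell$. Lemma \ref{lem:rigid} and \eqref{eq:ell} give $|u-Q(r/\sigma)|\lesssim\e\,m(r/\ell)$. This implies \eqref{eq:core}. It also implies $v\ge-C\e\,m(r/\ell)$, and hence $S(t,s)\ge-C\e^3$ for $s\le\ell^2$.

Suppose that $T>\ell^2$. By \eqref{eq:p}, $z(r,0)\le a_0-\e r^2+4\e+\e^2r^2e^{\sqrt\e\,r}$. Since $\int|x|^2G_s=6s$, we get $Z(0,\ell^2)\le-5a_0+C\e$. Then \eqref{eq:Z} gives
\[
0=Z(\ell^2,0)=Z(0,\ell^2)-\int_0^{\ell^2}S(t,\ell^2-t)\,dt\le-5a_0+C\e,
\]
which is false for small $\e$. Thus $T\le\ell^2$, and all the claims follow.
\end{proof}

\subsection{Pointwise description of the solution.}
We now use the variables
\[
\xi=\frac x{\sqrt{T-t}},\qquad\tau=-\log(T-t),\qquad\tau_0=-\log T,\qquad\mu=\frac{\sigma}{\sqrt{T-t}},
\]
and keep the same letters for functions of $(x,t)$ and of $(\xi,\tau)$. A prime on a function of time means $d/d\tau$, and $\av f=\int f\,G_1\,d\xi$. We measure the size of $h$ by
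\[
\delta(t)=\sup_{t\le t'<T}\ \sup_{r>0}\ \frac{|h(r,t')|}{m(r/\sqrt{T-t})}.
\]
This function is nonincreasing, and $\delta\lesssim\e$ by Proposition \ref{prop:blow}.

\begin{proposition}[Profile and scale]\label{prop:profile}
For all $t<T$,
\begin{equation}\label{eq:profile}
\mu^2\lesssim\delta,\qquad|u-Q(|\xi|/\mu)|\lesssim\delta\,m(\xi).
\end{equation}
Moreover $T\asymp1/\e$.
\end{proposition}

\begin{proof}
Fix $t$ and let $r_0=\min(\sigma(t),\sqrt{T-t})$. By \eqref{eq:core} and $\p_tu=h/r^2$,
\[
|u(r_0,t')|\le Q(1)+2\delta(t)(T-t)/r_0^2,\qquad t\le t'<T .
\]
Suppose that the right side is at most $Q(2)$. Then, by \eqref{eq:core} and the boundedness of $u(t)/r$, there is a large $K$ such that $|u|\le Q(Kr)$ on the parabolic boundary of $[0,r_0]\times[t,T)$. The functions $\pm Q(Kr)$ are stationary solutions, so the bound holds inside as well. Since $u$ is bounded, this contradicts \eqref{eq:crit}.

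Therefore $r_0^2\lesssim\delta(t)(T-t)$. As $\delta$ is small, this forces $r_0=\sigma(t)$ and $\mu^2\lesssim\delta$. Lemma \ref{lem:rigid} with $\ell=\sqrt{T-t}$ gives the second estimate. Finally \eqref{eq:p} implies $\sigma(0)\ge1/2$, so $1\lesssim\delta(0)T\lesssim\e T$.
\end{proof}

The nonlinearity will enter only through a few integrals. Put
\[
w=(T-t)W=\frac{12\sin^2v}{|\xi|^2},\qquad\kappa=\frac{a_1}{2\sqrt\pi},\qquad\Gamma(\xi)=\int_0^1G_s(\xi)\,ds=\frac{\operatorname{erfc}(|\xi|/2)}{4\pi|\xi|}.
\]
Note that
\begin{equation}\label{eq:Gamma}
\int\Gamma\,d\xi=1,\qquad0<\Gamma\lesssim\frac{G_1}{|\xi|},\qquad\Gamma=\frac1{4\pi|\xi|}+O(1).
\end{equation}

\begin{lemma}[Integrals of the nonlinearity]\label{lem:mom}
For all $t<T$,
\begin{gather}
\av w\le\av{wm}\lesssim\delta^{1/2},\label{eq:w}\\
\av n=\kappa\mu^3+O(\delta^{5/2}),\qquad\av{|\xi|^2n}=O(\delta^{5/2}),\qquad\int n\Gamma\,d\xi=a_0\mu^2+O(\delta^{3/2}).\label{eq:mom}
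\end{gather}
\end{lemma}

\begin{proof}
Let $v_\mu=v_*(|\xi|/\mu)$. By \eqref{eq:profile} and $0\le N'(v)\le12v^2$,
\begin{equation}\label{eq:n}
v^2\lesssim v_\mu^2+\delta^2m^2,\qquad|n-N(v_\mu)|\lesssim\delta\,m\,v_\mu^2+\delta^3m^3 .
\end{equation}
By scaling and Lemma \ref{lem:Q}, $\int v_\mu^2|\xi|^{-j}d\xi\lesssim\mu^{3-j}$ for $j=0,1,2$. With $\mu^2\lesssim\delta$, this gives \eqref{eq:w}. It also shows that replacing $n$ by $N(v_\mu)$ costs $O(\delta^{5/2})$ in the first two integrals of \eqref{eq:mom}, and $O(\delta^2)$ in the third. By \eqref{eq:a},
\[
\int\frac{N(v_\mu)}{4\pi|\xi|}\,d\xi=a_0\mu^2,\qquad\int N(v_\mu)\,d\xi=4\pi a_1\mu^3,\qquad\int N(v_\mu)|\xi|^2d\xi\lesssim\mu^5 .
\]
We conclude with \eqref{eq:Gamma} and $G_1=(4\pi)^{-3/2}+O(|\xi|^2)$.
\end{proof}

\subsection{Dominance of the constant mode.}
Let $E=\av h$. The next proposition is the main step.

\begin{proposition}[The function $h$ is almost constant]\label{prop:E}
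For all $\tau,\tau_1\ge\tau_0$ we have $E(\tau)>0$ and
\begin{equation}\label{eq:E}
E(\tau_1)\lesssim e^{|\tau-\tau_1|/4}E(\tau),\qquad\delta\asymp E,\qquad\av{(h-E)^2}\lesssim E^{5/2}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: A Riccati inequality.} By \eqref{eq:h0} and $T\asymp1/\e$, at time $\tau_0$ we have $\av{(h-6\e)^2}\lesssim\e^2T^{-3/2}+\e^4\lesssim\e^{7/2}$. In particular $E(\tau_0)\asymp\e$. On the maximal interval starting at $\tau_0$ on which $E>0$, put
\[
f=h/E,\qquad X=\av{(f-1)^2}=\av{f^2}-1,\qquad D=\av{wf^2}.
\]
Then $X(\tau_0)\lesssim\e^{3/2}$. Equation \eqref{eq:h} reads $\p_\tau h=\Delta_\xi h-\frac12\xi\cdot\nabla_\xi h-wh$. Integrating by parts against $G_1$, we find
\[
E'/E=-\av{wf},\qquad X'=-2\av{|\nabla_\xi f|^2}-2D+2(1+X)\av{wf}.
\]
The Gaussian Poincar\'e inequality states that $X\le2\av{|\nabla_\xi f|^2}$. The Cauchy--Schwarz inequality gives $\av{wf}^2\le\av wD$. Hence
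\begin{equation}\label{eq:ric}
|E'/E|\le(\av wD)^{1/2},\qquad X'+X+D\le(1+X)^2\av w .
\end{equation}
By \eqref{eq:w}, $\av w\le1/32$ for small $\e$. So $X$ can never reach the value $1$. Integrating \eqref{eq:ric} over an interval of length at most $1$ then gives $\int D\le2$, so $\log E$ varies by at most $1/4$ on such an interval. Therefore $E$ never vanishes, and the first estimate in \eqref{eq:E} holds.

\smallskip
\noindent\textbf{Step 2: Comparison of $\delta$ and $E$.} Clearly $E\le\av m\delta$. If $\tau\le\tau_0+2$, then $\delta\lesssim\e\lesssim E$. Let $\tau>\tau_0+2$ and $\ell^2=e^2(T-t)$. We apply \eqref{eq:max} from the time $T-\ell^2$, which corresponds to $\tau-2$. For $t\le t'<T$ the elapsed time is $s\ell^2$ with $1/2\le s\le1$, and for such $s$ we have $G_s\le2^{3/2}G_1$. With $b=x/\ell$, we obtain
\[
|h(x,t')|\lesssim\int G_1(b-\xi)\,|h(\xi,\tau-2)|\,d\xi\le\av{h(\cdot,\tau-2)^2}^{1/2}\Big(\int\frac{G_1(b-\xi)^2}{G_1(\xi)}\,d\xi\Big)^{1/2}.
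\]
The first factor is at most $\sqrt2E(\tau-2)\lesssim E(\tau)$. The second equals $e^{|b|^2/4}$, which is at most $m(x/\sqrt{T-t})$ because $4e^2>24$. Thus $\delta\lesssim E$.

\smallskip
\noindent\textbf{Step 3: Decay of $X$.} Now \eqref{eq:w} and \eqref{eq:ric} give $X'+X\lesssim E^{1/2}$, and $X(\tau_0)\lesssim E(\tau_0)^{1/2}$. By the first estimate in \eqref{eq:E},
\[
X(\tau)\lesssim e^{\tau_0-\tau}E(\tau_0)^{1/2}+\int_{\tau_0}^\tau e^{\tau_1-\tau}E(\tau_1)^{1/2}d\tau_1\lesssim E(\tau)^{1/2}.\qedhere
\]
\end{proof}

\section{The blowup law and proof of Theorem \ref{thm}.}\label{sec:4}

\subsection{Equation for the scale.}

\begin{proposition}[Blowup law]\label{prop:law}
As $\tau\to\infty$, we have $\delta\asymp\tau^{-2}$ and $\tau\mu\to C_*$.
\end{proposition}

\begin{proof}
Define
\[
\alpha=\frac{Z(t,T-t)}{T-t},\qquad\beta=-\p_sZ(t,T-t)=E-\av n .
\]
By Lemma \ref{lem:mom} and Proposition \ref{prop:E}, $\beta=E+O(E^{3/2})$. Hence $\beta\asymp E\asymp\delta\lesssim\e$.

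\smallskip
\noindent\textbf{Step 1: Relation between $\mu$ and $\beta$.} We compute $\alpha$ in two ways. By \eqref{eq:Z}, $\frac d{dt}Z(t,T-t)=-\av n$. Also $Z(t,T-t)\to0$ as $t\to T$, since $v$ is bounded. As $\delta$ is nonincreasing,
\begin{equation}\label{eq:alpha}
\alpha=\frac1{T-t}\int_t^T\av n\,dt'=O(\delta^{3/2}).
\end{equation}
On the other hand, integrating $\p_sZ$ over $0<s<T-t$ and using $Z(t,0)=0$, we get
\[
\alpha=\int n\Gamma\,d\xi-\int h\Gamma\,d\xi .
\]
By \eqref{eq:Gamma} and \eqref{eq:E},
\[
\Big|\int h\Gamma\,d\xi-E\Big|\lesssim\av{(h-E)^2}^{1/2}\av{|\xi|^{-2}}^{1/2}\lesssim E^{5/4}.
\]
Together with \eqref{eq:mom}, these three relations give
\begin{equation}\label{eq:match}
a_0\mu^2=\beta+O(\beta^{5/4}).
\end{equation}

\noindent\textbf{Step 2: Equation for $\beta$.} Differentiating the first identity of \eqref{eq:Z} in $s$ gives $d\beta/dt=\p_sS(t,T-t)$. Since $\p_sG_s|_{s=1}=(\frac14|\xi|^2-\frac32)G_1$, we deduce from \eqref{eq:mom} that
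\begin{equation}\label{eq:beta}
\beta'=\Big\langle\Big(\frac{|\xi|^2}4-\frac32\Big)n\Big\rangle=-\frac32\kappa\mu^3+O(\beta^{5/2}).
\end{equation}
Note that $C_*=4a_0/(3\kappa)$. By \eqref{eq:match} and \eqref{eq:beta},
\[
\big(C_*\sqrt{a_0/\beta}\big)'=1+O(\beta^{1/4}).
\]
For small $\e$ the right side lies in $[1/2,2]$, so $\beta\asymp\tau^{-2}$ for large $\tau$. The right side therefore tends to $1$, and $\tau\sqrt{\beta/a_0}\to C_*$. We conclude by \eqref{eq:match}.
\end{proof}

\subsection{Convergence of the remainder.}
Define $\lambda$ and $q$ by \eqref{eq:dec}. Proposition \ref{prop:law} says that $\sigma/\lambda\to1$ and $\delta\to0$. By \eqref{eq:profile},
\begin{equation}\label{eq:loc}
q(\cdot,t)\to0\quad\text{locally uniformly on }[0,\infty).
\end{equation}
It remains to upgrade this to \eqref{eq:conv}. In this subsection constants may depend on $L$ and on the solution.

\smallskip
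\noindent\textbf{Step 1: Bounded values of $y$.} Fix $t_*<T$ such that $\lambda$ is decreasing and $\sigma\ge\lambda/2$ on $[t_*,T)$. Let $t$ be close to $T$ and write $\lambda=\lambda(t)$. We have $|u|\le Q(2r/\lambda)$ on the parabolic boundary of $[0,\lambda/2]\times[t_*,t]$. At $r=\lambda/2$ this follows from \eqref{eq:core}. At time $t_*$ it holds because $u(t_*)/r$ is bounded and $\lambda$ is small. By comparison and the boundedness of $u$, we get $|u|\lesssim r/\lambda$ on $[0,\infty)\times[t_*,t]$.

Thus the functions $u(\lambda y,t+\lambda^2s)/y$ are uniformly bounded solutions of \eqref{eq:nine} for $-1\le s\le0$. By interior estimates, all their derivatives at $s=0$ are bounded on compact subsets of $\R^9$, uniformly in $t$. With \eqref{eq:loc} and the Arzel\`a--Ascoli theorem, this gives
\begin{equation}\label{eq:smooth}
q(\cdot,t)/y\to0\quad\text{in }C^\infty_{\rm loc}(\R^9).
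\end{equation}
In particular $\lambda(t)\,\p_ru(0,t)\to1$.

\smallskip
\noindent\textbf{Step 2: Estimates on annuli.} We claim that for $1\le t<T$,
\begin{equation}\label{eq:ann}
\|u(R\,\cdot,t)\|_{H^k(1,2)}\lesssim
\begin{cases}1&\text{if }R\le1,\\ 1+\|q_0(R\,\cdot)\|_{H^k(1/2,4)}&\text{if }R\ge1.\end{cases}
\end{equation}
The functions $U(\rho,s)=u(R\rho,R^2s)$ are uniformly bounded solutions of \eqref{eq:u}, whose coefficients are smooth for $1/2\le\rho\le4$. If $R\le1$, then $t/R^2\ge1$, and \eqref{eq:ann} follows from interior estimates.

If $R\ge1$, the time interval $[0,t/R^2]$ has length at most $T$. Choose intervals
\[
(1/2,4)=J_0\Supset J_1\Supset\dots\Supset J_{k+1}=(1,2)
\]
and $\varphi_j\in C_c^\infty(J_j)$ equal to $1$ on $J_{j+1}$. Then $(\p_s-\p_\rho^2)(\varphi_jU)$ is a combination of $\p_\rho U$, $U$ and $\sin2U$ with fixed coefficients in $C_c^\infty(J_j)$. Moser's inequality \cite[Chapter 13]{Tay} states that $\|\sin2U\|_{H^j(J_j)}\le C(\|U\|_{L^\infty})\|U\|_{H^j(J_j)}$. So the $H^{j-1}(\R)$ norm of this combination is $\lesssim\|U\|_{H^j(J_j)}$. The energy estimate for the heat equation on the line gives, for $0\le j\le k$,
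\[
\|U\|_{L^\infty_sH^j(J_{j+1})}+\|U\|_{L^2_sH^{j+1}(J_{j+1})}\lesssim\|U(\cdot,0)\|_{H^j(J_0)}+\|U\|_{L^2_sH^j(J_j)} .
\]
For $j=0$ the last term is bounded. Induction on $j$ proves \eqref{eq:ann}, since all $\Lambda^jQ$ are bounded.

\smallskip
\noindent\textbf{Step 3: Conclusion.} Let $Y\ge1$. We insert \eqref{eq:ann} with $R_i=2^iY\lambda$ into \eqref{eq:dyadic}, and apply \eqref{eq:equiv} to $q_0$:
\[
\mathcal I_Y(q(t))\lesssim Y^{3-4L}+\lambda^{4L-3}\sum_{R_i\ge1}R_i^{3-4L}\|q_0(R_i\,\cdot)\|_{H^k(1/2,4)}^2\lesssim Y^{3-4L}+\lambda^{4L-3}\|q_0\|_{\Hs}^2 .
\]
By \eqref{eq:smooth}, both $\|q/y\|_{C^k(B_1)}$ and $\mathcal I_1(q)-\mathcal I_Y(q)$ tend to zero. Hence \eqref{eq:equiv} gives
\[
\limsup_{t\to T}\|q(t)\|_{\Hs}^2\lesssim Y^{3-4L}.
\]
Letting $Y\to\infty$ proves \eqref{eq:conv}, and Theorem \ref{thm} follows.\qed

\appendix
\section{The next term in the law.}\label{app}

We prove the last assertion of Remark \ref{rem:rate}. Constants may depend on the solution.

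\begin{proposition}[Second order expansion]
As $\tau\to\infty$,
\[
\sigma(t)=\frac{C_*\sqrt{T-t}}{\tau+(5-6\log2+o(1))\log\tau}.
\]
\end{proposition}

\begin{proof}
We refine \eqref{eq:match}. Recall that $\delta\asymp\mu^2$ and $\tau\mu\to C_*$. By \eqref{eq:n}, for each continuous $\varphi$ with $|\varphi|\lesssim e^{-|\xi|^2/6}$,
\begin{equation}\label{eq:dirac}
\int|n\varphi|\,d\xi\lesssim\delta^{3/2},\qquad\mu^{-3}\int n\varphi\,d\xi\to4\pi a_1\varphi(0).
\end{equation}
The bounded continuous function $\frac1{4\pi|\xi|}-\Gamma=\int_1^\infty G_s\,ds$ equals $2(4\pi)^{-3/2}$ at the origin. So the proof of Lemma \ref{lem:mom} and \eqref{eq:alpha} give
\begin{equation}\label{eq:fine}
\int n\Gamma\,d\xi=a_0\mu^2-2\kappa\mu^3+o(\mu^3),\qquad\alpha=\kappa\mu^3+o(\mu^3).
\end{equation}

Let $\theta=T-t$ and $t_s=t-s\theta$. By \eqref{eq:Z},
\[
Z(t,b)=Z(0,t+b)-\theta\int_0^{t/\theta}S(t_s,s\theta+b)\,ds,\qquad0\le b\le\theta .
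\]
Apply to this identity the functional $F\mapsto F(0)-F(\theta)+\theta\,\p_bF(\theta)$, which is bounded by $\theta^2\sup|\p_b^2F|$. The left side gives $-\theta(\alpha+\beta)$, and $Z(0,\cdot)$ is smooth near $T$. Since $\int n\Gamma\,d\xi=\int_0^1S(t,s\theta)\,ds$, we obtain
\begin{gather*}
\alpha+\beta-\int n\Gamma\,d\xi=O(\theta)+\int_0^{t/\theta}K(s)\,ds,\\
K(s)=S(t_s,s\theta)-S(t_s,T-t_s)+\theta\,(\p_sS)(t_s,T-t_s)-\mathbf 1_{s<1}S(t,s\theta).
\end{gather*}
Here $\p_sS$ is the derivative in the second argument. For fixed $s$ we have $T-t_s=(1+s)\theta$ and $\mu(t_s)/\mu(t)\to1$. So \eqref{eq:dirac} gives
\[
\frac{K(s)}{\kappa\mu^3}\to K_\infty(s)=\Big(1+\frac1s\Big)^{3/2}-1-\frac3{2(1+s)}-\mathbf 1_{s<1}\,s^{-3/2}.
\]

This convergence is dominated. By \eqref{eq:E}, $\delta(t_s)\lesssim(1+s)^{1/4}\mu^2$. For $s\ge1$, the bound on the functional and \eqref{eq:dirac} give $|K|\lesssim s^{-2}\delta(t_s)^{3/2}\lesssim\mu^3s^{-13/8}$. For $s<1$, the two middle terms of $K$ are $O(\mu^3)$. For the other two we use $\p_tn=-Wh$ and $G_{s\theta}\lesssim s^{-3/2}G_{T-t'}$ for $t_s\le t'\le t$. With \eqref{eq:w}, these give $|\p_tS(t',s\theta)|\lesssim s^{-3/2}\theta^{-1}\mu^3$. Hence $|K|\lesssim\mu^3s^{-1/2}$ for $s<1$.

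A primitive of $(1+1/s)^{3/2}$ is $(s-2)\sqrt{1+1/s}+3\operatorname{arsinh}\sqrt s$. It gives $\int_0^\infty K_\infty=3\log2+\frac12$. With \eqref{eq:fine} we arrive at
\[
\beta=a_0\mu^2+\Big(3\log2-\frac52+o(1)\Big)\kappa\mu^3 .
\]
Inserting this in \eqref{eq:beta} and using $\tau\mu\to4a_0/(3\kappa)$, we find
\[
\big(C_*\sqrt{a_0/\beta}\big)'=1+\frac{5-6\log2+o(1)}\tau .
\]
We conclude by integrating, since $1/\mu=\sqrt{a_0/\beta}+O(1)$.
\end{proof}

\end{document}
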